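\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\newtheorem{examp}[propo]{Example}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ts}{\tilde{s}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\SL}{SL}

\title[Polygons and Kac--Moody groups over rings]
{Polygons and Tits' presentation of Kac--Moody groups over rings}
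\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tits asked for which domains his presentation of a Kac--Moody group defines a
subgroup of the group over the field of fractions. We show that for an
indecomposable generalized Cartan matrix of rank at least three which is not
$2$-spherical, this happens only for fields. In rank two the question is
governed by the polygons behind finite Weyl groupoids. Over the integers we
decide it for all matrices of rank two except one and its transpose, and both
answers occur.
\end{abstract}

\maketitle

\section{Introduction}

To a generalized Cartan matrix $A=(a_{ij})$ and a commutative ring $R$, Tits
\cite{Ti87} attached a group $\G(R)$, given by generators and relations in the
manner of Steinberg. Over a field it is the minimal Kac--Moody group of
type $A$. Over other rings it is not clear that the list of relations is
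complete. For a domain $R$ with field of fractions $K$, this is the question
whether the natural map
\[ \varphi_R:\G(R)\longrightarrow\G(K) \]
is injective. The question goes back to \cite[\S6]{Ti85} and
\cite[\S3.5]{Ti89}; see the introduction of \cite{MM}. The case $R=\ZZ$ is of
particular interest, since Tits' presentation serves as a definition of
arithmetic Kac--Moody groups \cite{AC}.

For matrices of finite type, $\varphi_\ZZ$ is injective \cite{Mil,Behr,HR},
although injectivity fails for some Euclidean rings \cite{AM}. Beyond finite
type the closest result is due to Marquis and M\"uhlherr. The matrix $A$ is
\emph{$2$-spherical} if $a_{ij}a_{ji}\le 3$ for all $i\ne j$. They prove that
in this case $\varphi_R$ is injective for all valuation rings, up to a
condition on residue fields with two or three elements \cite{MM}. We treat the
matrices which are not $2$-spherical.

\begin{theor}[Theorem~\ref{th:rank3}]\label{th:A}
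Let $A$ be indecomposable, of rank at least three and not $2$-spherical, and
let $R$ be a domain which is not a field. Then $\varphi_R$ is not injective.
Its kernel contains a non-abelian free group and is not finitely generated as
a normal subgroup of $\G(R)$.
\end{theor}

In Corollary~\ref{co:val} we obtain the converse of the theorem of Marquis and
M\"uhlherr in every rank. Over the integers, rank two behaves differently.

\begin{theor}[Theorem~\ref{th:Z}]\label{th:B}
Let $A=\left(\begin{smallmatrix}2&-a\\-b&2\end{smallmatrix}\right)$ with
$a\le b$, $ab\ge4$ and $(a,b)\ne(2,3)$. Then $\varphi_\ZZ$ is injective if and
only if $a\ge2$ and $b\ge3$.
\end{theor}

We have not been able to decide the case $(2,3)$. We know of no earlier example
in which $\varphi_\ZZ$ is not injective, and of no earlier result on
$\varphi_\ZZ$ for a matrix which is not $2$-spherical.

The guiding idea is taken from Cuntz and Heckenberger \cite{CH}. They read an
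identity
\[ \eta(c_1)\cdots\eta(c_n)=-\id,\qquad
\eta(c)=\begin{pmatrix}c&-1\\1&0\end{pmatrix}, \]
over an arbitrary ring as a closed polygon of vectors in the plane, whose
Pl\"ucker coordinates include the $c_i$. The solutions belonging to finite
Weyl groupoids, called \emph{$\eta$-sequences}, are triangulated polygons,
as in \cite{CC}, and hence have an ear. We show that suitable closed
polygons are relations which are missing from Tits' list. Conversely, an ear
argument for polygons with vertices in two lattices shows that in most cases of
rank two no relation is missing over $\ZZ$.

The other ingredients also have predecessors. Bux and Wortman \cite{BW} studied
$\SL_2(\ZZ[t,t^{-1}])$ on a product of two trees. Relating presentations to
universal coverings is classical \cite{Br}, and \cite{MM} does so with a
chamber system of opposite pairs. Conjugation by a non-integral root element
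is in the spirit of Cohn's non-elementary matrix \cite{Cohn} and of
\cite[3.10(d)]{Ti87}. Estimates which produce a small entry in a product of
matrices $\eta(c)$ appear in \cite{Cohn} and \cite{CHo}.

Section~\ref{se:KM}contains the definitions and a lemma on lifting actions of $\G(R)$. In
Section~\ref{se:free} we construct elements of the kernel.
Section~\ref{se:Z} is devoted to injectivity over $\ZZ$.

\section{Kac--Moody groups over rings}\label{se:KM}

Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix with simple roots
$\al_i$ and coroots $\al_i^\vee$, where $a_{ij}=\al_j(\al_i^\vee)$. Let
$W=\langle s_i\mid i\in I\rangle$ be the Weyl group and $\Phi$ the set of real
roots. A set of real roots is \emph{prenilpotent} if one element of $W$ makes
all its members positive and another one makes them all negative. Such a set is
finite. We use the simply connected root datum, so that
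$T(R)=\prod_i\al_i^\vee(R^\times)$.

\begin{defin}[\cite{Ti87}, {\cite[Def.~7.47]{Mar}}]
The group $\G(R)$ is generated by $T(R)$ and by copies $x_\al(R)$, $\al\in\Phi$,
of the additive group of $R$. Write $x_{\pm i}=x_{\pm\al_i}$,
$\ts_i(u)=x_i(u)x_{-i}(-u^{-1})x_i(u)$ and $\ts_i=\ts_i(1)$. The relations are
\begin{enumerate}
\item[(R0)] $[x_\al(a),x_\beta(b)]=\prod x_{k\al+l\beta}(C^{\al\beta}_{kl}a^kb^l)$
for prenilpotent pairs $\{\al,\beta\}$,
\item[(R1)] $t\,x_i(a)\,t^{-1}=x_i(\al_i(t)a)$,
\item[(R2)] $\ts_i\,t\,\ts_i^{-1}=s_i(t)$,
\item[(R3)] $\ts_i(u)=\al_i^\vee(u)\ts_i$,
\item[(R4)] $\ts_i\,x_\al(a)\,\ts_i^{-1}=x_{s_i\al}(\pm a)$,
\end{enumerate}
where $a,b\in R$, $u\in R^\times$ and $t\in T(R)$. The product in (R0) runs
over the real roots $k\al+l\beta$ with $k,l\ge1$, and the $C^{\al\beta}_{kl}$
are integers.
\end{defin}

The signs are normalized so that $x_i(a)$ and $x_{-i}(a)$ correspond to
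\[ x_+(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad
x_-(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix}. \]
From now on $R$ is a domain with field of fractions $K$. Put $G=\G(K)$,
$T=T(K)$ and $E=\varphi_R(\G(R))$. We need the following standard facts, see
\cite{Ti87} and \cite[Ch.~7 and App.~B]{Mar}.

\begin{enumerate}
\item[(G1)] Let $U^\pm$ be generated by the positive, respectively negative,
root groups, and let $B^\pm=TU^\pm$ and $N=\langle T,\ts_i\mid i\in I\rangle$.
Then $(B^\pm,N)$ are BN-pairs of $G$ with Weyl group $W$. We write $P_J^\pm$
for their standard parabolic subgroups. There are injective homomorphisms
$\iota_i:\SL_2(K)\to G$ with $\iota_i(x_\pm(a))=x_{\pm i}(a)$. The preimages of
$B^\pm$ are the two triangular subgroups, and
$P^\pm_{\{i\}}=\iota_i(\SL_2(K))B^\pm$.
\item[(G2)] Let $S$ be a prenilpotent set which contains all real roots that
are positive combinations of two of its members. Then the groups $x_\al(K)$,
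$\al\in S$, generate a nilpotent group. For any order on $S$, each element of
the group generated by this group and $T$ is uniquely of the form
$t\prod_{\al\in S}x_\al(a_\al)$.
\item[(G3)] Let $\omega_i$ be a fundamental weight. Let $V_{i,\ZZ}$ be the
lattice generated under the divided powers of the Chevalley generators
$e_j,f_j$ by a highest weight vector $v_i$ of the irreducible module of highest
weight $\omega_i$. Then $\G(R)$ acts, naturally in $R$, on
$V_{i,R}=V_{i,\ZZ}\otimes R$ and on its graded dual $V^*_{i,R}$. Let $v_i^*$ be
the lowest weight vector with $\langle v_i^*,v_i\rangle=1$. The lines $Kv_i$
and $Kv_i^*$ are stable under $P^+_{I\setminus\{i\}}$ and
$P^-_{I\setminus\{i\}}$, respectively.
\end{enumerate}

For $g,g'\in G$ let $\fd_i(g,g')$ be the ideal of $R$ generated by all
\[ \langle y,x\rangle,\qquad x\in V_{i,R}\cap Kgv_i,\quad
y\in V^*_{i,R}\cap Kg'v_i^*. \]
It depends only on the cosets $gP^+_{I\setminus\{i\}}$ and
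$g'P^-_{I\setminus\{i\}}$. It does not change if $g$ and $g'$ are multiplied
from the left by the same element of $E$. For $g,g'\in N$ the two lines are
extremal weight spaces, so the ideal is $0$ or $R$.

Each of Tits' relations takes place near one point of an apartment. The next
lemma exploits this.

\begin{lemma}\label{le:lift}
Let $\G(R)$ act on a connected, locally contractible space $Y$. Let $\Sigma$ be
a simply connected cell complex with an action of $W$, and let $f:\Sigma\to Y$
be a continuous map such that $T(R)$ fixes $f(\Sigma)$ pointwise and
$\ts_if(x)=f(s_ix)$ for all $i$ and $x$. Assume that non-empty connected
subcomplexes $\Sigma_\al\subseteq\Sigma$, $\al\in\Phi$, are given such that
\begin{enumerate}
\item[(a)] $w\Sigma_\al=\Sigma_{w\al}$, and $x_\al(R)$ fixes $f(\Sigma_\al)$
pointwise,
\item[(b)] for each prenilpotent pair $\{\al,\beta\}$, the complexes
$\Sigma_\gamma$ with $\gamma\in\Phi\cap(\NN_0\al+\NN_0\beta)$ have a common
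point,
\item[(c)] $\Sigma_{\al_i}$ contains a fixed point of $s_i$ for each $i$.
\end{enumerate}
Let $\tf:\Sigma\to\tilde Y$ be a lift of $f$ to the universal covering. Then
the action lifts uniquely to an action of $\G(R)$ on $\tilde Y$ in which $T(R)$
fixes $\tf(\Sigma)$ and $x_\al(R)$ fixes $\tf(\Sigma_\al)$ pointwise. Moreover
$\ts_i\tf(x)=\tf(s_ix)$.
\end{lemma}

\begin{proof}
Since $\Sigma$ and the $\Sigma_\al$ are connected, each generator has a unique
lift with the required fixed points. A relation which holds on $Y$ holds for
the lifts as soon as all its factors fix a common point of $\tilde Y$. This
gives the relations within $T(R)$ and $x_\al(R)$, and by (b) it gives (R0).

Let $x_0\in\Sigma_{\al_i}$ be fixed by $s_i$. Then $x_0\in\Sigma_{-\al_i}$ by
(a), so all factors in (R1), (R2) and (R3) fix $\tf(x_0)$. The maps
$x\mapsto\ts_i\tf(x)$ and $x\mapsto\tf(s_ix)$ lift the same map and agree at
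$x_0$, hence they are equal. Thus both sides of (R4) fix
$\tf(\Sigma_{s_i\al})$, and (R4) holds as well.
\end{proof}

For the rest of the paper we assume that $A$ is not $2$-spherical. We fix
indices $1,2\in I$ such that
\[ m_1=-a_{21},\qquad m_2=-a_{12}\qquad\text{satisfy}\qquad m_1m_2\ge4. \]
Put $Q_1^\pm=P^\pm_{I\setminus\{2\}}$, $Q_2^\pm=P^\pm_{I\setminus\{1\}}$ and
$Q^\pm=P^\pm_{I\setminus\{1,2\}}$. As $s_1s_2$ has infinite order, $W$ is the
amalgam of $W_{I\setminus\{2\}}$ and $W_{I\setminus\{1\}}$ over
$W_{I\setminus\{1,2\}}$. A group with a BN-pair is the sum of $N$ and the
groups $P_{\{i\}}$, amalgamated along their intersections \cite[II.1.7]{Se}.
Applied to $G$ and to the above parabolic subgroups, this yields
$G=Q_1^\pm*_{Q^\pm}Q_2^\pm$.

Let $X_\pm$ be the trees of these two amalgams. The base edge $\ep^\pm$ has
stabilizer $Q^\pm$, and its ends $o_1^\pm$, $o_2^\pm$ have stabilizers
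$Q_1^\pm$, $Q_2^\pm$. The group $G$ acts on the contractible square complex
\[ X=X_+\times X_-. \]
A vertex $(go_i^+,g'o_j^-)$ has \emph{type} $(i,j)$, and $G$ preserves types.
For $z=(go_1^+,g'o_1^-)$ we put $\fd(z)=\fd_2(g,g')$.

Let $\Sigma=N\ep^+\times N\ep^-$. This is a product of two subtrees, which is
fixed pointwise by $T$. Define
\[ \Sigma_\al=\bigcup\,\{\,w\ep^+\times w'\ep^-\mid
w^{-1}\al>0,\ w'^{-1}\al<0\,\}. \]
This complex is connected, because half-apartments are gallery connected and
the edges $w\ep^\pm$, $ws_i\ep^\pm$ have a common vertex. Conditions (a) and
(b) of Lemma~\ref{le:lift} follow from the definitions. For (c), take
$(o_k^+,o_k^-)$ with $k\in\{1,2\}$ such that $\ts_i\in Q_k^\pm$.

So Lemma~\ref{le:lift} applies to every connected $E$-invariant subcomplex or
open subset $Y$ of $X$ which contains $\Sigma$, with $f$ the inclusion. We
always let $\G(R)$ act on $\tilde Y$ in this way. One such subcomplex is
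$E\Sigma$, which is connected since each generator of $E$ fixes a point
of $\Sigma$. Note that
\begin{equation}\label{eq:level}
\fd(z)\in\{0,R\}\qquad\text{for all vertices $z\in E\Sigma$ of type $(1,1)$.}
\end{equation}

\section{Relations which are missing from the presentation}\label{se:free}

We exhibit pairs of subgroups which generate their free product in $\G(R)$, but
not in $G$.

\subsection{Free products}

Let $z$ be a vertex of $X$ with $z\notin E\Sigma$, and let $Y=X\setminus Ez$.
The link of each vertex is a complete bipartite graph. Thus $Y$ is connected,
and $\G(R)$ acts on $\tilde Y$. If $\sigma$ is a square with corner $z$, then
its other corners have other types. Hence $\sigma\setminus\{z\}$ lies in $Y$
and lifts to $\tilde Y$.

\begin{lemma}\label{le:pingpong}
Let $\tilde\sigma$ be a lift of $\sigma\setminus\{z\}$, and let $H,H'$ be
subgroups of $\G(R)$. Assume that $H$ fixes pointwise one of the two sides of
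$\tilde\sigma$ that lead to $z$, that $H'$ fixes the other one, and that no
non-trivial element of $H$ or $H'$ fixes $\sigma$. Then $H*H'$ acts faithfully
on $\tilde Y$. In particular $H*H'\to\G(R)$ is injective.
\end{lemma}

\begin{proof}
Retract each of the two trees onto the ball of radius $\frac12$ around the
corresponding coordinate of $z$. The product of these balls is a cone with apex
$z$ over a copy $L$ of the link of $z$. Therefore $L$ is a retract of
$X\setminus\{z\}$, and hence of $Y$. It follows that the components of the
preimage of $L$ in $\tilde Y$ are trees.

The square $\tilde\sigma$ meets one of these trees in an edge $\ell$. The
groups $H$ and $H'$ fix $z$ and one end of $\ell$ each, so they act on this
tree. Their non-trivial elements move $\ell$. For a reduced word
$h_1\cdots h_n$ with $n\ge1$, the edges $h_1\cdots h_k\ell$, $0\le k\le n$,
thus form a path without backtracking. So the word moves $\ell$.
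\end{proof}

Let $\pi\in R$ be neither zero nor a unit. Define
\[ h=x_{-2}(\pi)\ts_2\in\G(R),\qquad y(a)=h\,x_1(a)\,h^{-1}\in\G(R),\qquad
g=x_2(\pi^{-1})\in G. \]

\begin{propo}\label{pr:free}
Let $\gamma=-\al_1$, or $\gamma=-s_k\al_1$ for some $k\notin\{1,2\}$.
\begin{enumerate}
\item In $G$ we have $y(a)=g\,x_1(\pi^{m_1}a)\,g^{-1}$ and
$x_\gamma(a)=g\,x_\gamma(a)\,g^{-1}$.
\item The vertex $z=g(o_1^+,o_1^-)$ satisfies $\fd(z)=\pi R$. In particular
$z\notin E\Sigma$.
\item The group $y(R)*x_\gamma(R)$ acts faithfully on the universal covering of
$X\setminus Ez$, and hence embeds into $\G(R)$.
\end{enumerate}
\end{propo}

\begin{proof}
(1) A calculation in $\SL_2(K)$ gives
\begin{equation}\label{eq:iwasawa}
g=h\,\al_2^\vee(\pi)\,x_{-2}(\pi).
\end{equation}
The pairs $\{\al_1,-\al_2\}$ and $\{\gamma,\al_2\}$ are prenilpotent, and no
positive combination of their members is a root. So the corresponding root
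groups commute. Since $\al_1(\al_2^\vee)=-m_1$, the claim follows.

(2) We have $gv_2=v_2$ and $gv_2^*=v_2^*-\pi^{-1}\xi$, where $\xi$ is the basis
vector dual to $f_2v_2$. Thus the integral points on the two lines are $Rv_2$
and $\pi Rgv_2^*$. Now use Equation~\eqref{eq:level}.

(3) By Equation~\eqref{eq:iwasawa}, the square $\sigma=g(\ep^+\times\ep^-)$
equals $\ep^+\times h\ep^-$. Its corners are $z$ and
\[ p=(o_1^+,o_2^-),\qquad o=(o_2^+,o_2^-),\qquad q=h(o_2^+,o_1^-). \]
Let $\tilde\sigma$ be the lift of $\sigma\setminus\{z\}$ through $\tf(o)$. The
side $op$ lies in $\Sigma$, and the side $oq$ lies in $h\Sigma$. Further, $h$
fixes $\tf(o)$, because $o\in\Sigma_{\al_2}\cap\Sigma_{-\al_2}$. Hence
$\tilde\sigma$ has the corners $\tf(p)$ and $h\tf(o_2^+,o_1^-)$.

The first of them is fixed by $x_\gamma(R)$, since $p\in\Sigma_\gamma$. The
second one is fixed by $y(R)$, since $(o_2^+,o_1^-)\in\Sigma_{\al_1}$. By (1),
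$x_\gamma(R)$ fixes the side $pz=g(o_1^+\times\ep^-)$ of $\sigma$, and $y(R)$
fixes the side $qz=g(\ep^+\times o_1^-)$. So they fix the lifts of these sides.

For $a\ne0$ we have $x_1(a)\in B^-\ts_1B^-$, so $x_1(a)\notin Q^-$. Likewise
$x_{-1}(a)\notin Q^+$, and $x_\gamma(a)\notin Q^+$ because $\ts_k\in Q^+$. Thus
$y(a)$ and $x_\gamma(a)$ move $\sigma$, and Lemma~\ref{le:pingpong} applies.
\end{proof}

\begin{theor}\label{th:rank3}
Let $A$ be indecomposable, of rank at least three and not $2$-spherical, and
let $R$ be a domain which is not a field. Then $\ker\varphi_R$ contains a
non-abelian free group, and it is not finitely generated as a normal subgroup
of $\G(R)$.
\end{theor}

\begin{proof}
Some index $k\notin\{1,2\}$ is joined to $1$ or to $2$ in the Dynkin diagram.
We may assume that it is joined to $1$. Then $\gamma=-s_k\al_1$ differs from
$-\al_1$. The pair $\{\al_1,\gamma\}$ is made negative by $s_1$ and positive by
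$s_1s_k$. By (G2) and Proposition~\ref{pr:free}(1), the image of
$F=y(R)*x_\gamma(R)$ in $G$ is nilpotent.

The ring $R$ is infinite, so $F$ contains a free group of rank two. The kernel
of $\varphi_R$ on this free group is a non-trivial normal subgroup, hence free
and non-abelian. By Proposition~\ref{pr:free}(3) it embeds into $\G(R)$.

For $n\ge1$ let $z_n$ be the vertex obtained from $\pi^n$ in place of $\pi$,
and let $Y_n=X\setminus Ez_n$. We have just seen that $\ker\varphi_R$ acts
non-trivially on each $\tilde Y_n$. The orbits $Ez_n$ are pairwise disjoint,
since $\fd(z_n)=\pi^nR$. Let $Y_0=E\Sigma$. By the construction in
Lemma~\ref{le:lift}, the map $\tilde Y_0\to\tilde Y_n$ which matches the two
lifts of $\Sigma$ is equivariant.

An element $\kappa\in\ker\varphi_R$ acts on $\tilde Y_0$ as the deck
transformation given by some loop in $Y_0$. This loop is contractible in a
finite subcomplex of $X$, which misses $Ez_n$ for large $n$. So $\kappa$ acts
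trivially on $\tilde Y_n$ for large $n$. The same then holds for the normal
closure of any finite subset of $\ker\varphi_R$, which therefore is a proper
subgroup of $\ker\varphi_R$.
\end{proof}

\begin{examp}
Let $A$ be the hyperbolic matrix of rank three with $a_{12}=a_{21}=-2$,
$a_{13}=a_{31}=-1$ and $a_{23}=0$. Let
\[ y=x_{-2}(2)\,\ts_2\,x_1(1)\,\ts_2^{-1}x_{-2}(-2),\qquad
y'=x_{-\al_1-\al_3}(1). \]
These elements generate a free group of rank two in $\G(\ZZ)$, whereas
$[y,[y,y']]=1$ in $\G(\QQ)$.
\end{examp}

\subsection{Relations in rank two}

Now take $\gamma=-\al_1$. By Proposition~\ref{pr:free}, the map $\varphi_R$ is
not injective as soon as
\begin{equation}\label{eq:SL2}
x_+(\pi^{m_1}R)*x_-(R)\longrightarrow\SL_2(K)
\end{equation}
has a non-trivial kernel. Since $x_+(c)x_-(-c')=-\eta(c)\eta(c')$, this is a
question about the closed polygons of \cite[Sect.~4]{CH}.

\begin{propo}\label{pr:eta}
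Let $\pi\in R$ be neither zero nor a unit. Then $\varphi_R$ is not injective in
each of the following cases.
\begin{enumerate}
\item There are non-zero $c_1,\dots,c_{2n}\in R$, where $n\ge1$, such that
$\eta(c_1)\cdots\eta(c_{2n})=\pm\id$ and $\pi^{m_1}$ divides $c_k$ for all odd
$k$.
\item There is a unit $u\ne1$ of $R$ with $u\equiv1\pmod{\pi^{m_1}}$.
\end{enumerate}
\end{propo}

\begin{proof}
In the first case the square of
$x_+(c_1)x_-(-c_2)\cdots x_+(c_{2n-1})x_-(-c_{2n})$ is a reduced word in the
kernel of \eqref{eq:SL2}. In the second case the reduced word
\[ x_-(-u^{-1})\,x_+(u-1)\,x_-(1)\,x_+(u^{-1}-1) \]
is mapped to the diagonal matrix with entries $u,u^{-1}$. This matrix
normalizes $x_-(R)$, whereas a non-trivial factor of a free product is its own
normalizer.
\end{proof}

\begin{corol}\label{co:val}
Let $R$ be a valuation ring which is not a field, or a ring of $S$-integers in
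a global field which has infinitely many units. If $A$ is not $2$-spherical,
then $\varphi_R$ is not injective.

If $R$ is such a valuation ring and its residue field has at least four
elements, then $\varphi_R$ is injective if and only if $A$ is $2$-spherical.
\end{corol}

\begin{proof}
Choose any $\pi$ as above and apply Proposition~\ref{pr:eta}(2). In a valuation
ring take $u=1+\pi^{m_1}$. In a ring of $S$-integers, $u$ exists because
$R/\pi^{m_1}R$ is finite. The remaining implication is the main theorem of
\cite{MM}, which states that $\varphi_R$ is injective for $2$-spherical $A$ and
all valuation rings with such a residue field.
\end{proof}

The affine matrix with $m_1=m_2=2$ needs a further step over $\ZZ$, because
$x_+(4)$ and $x_-(1)$ generate a free group.

\begin{propo}\label{pr:affine}
If $I=\{1,2\}$ and $m_1=m_2=2$, then $\varphi_\ZZ$ is not injective.
\end{propo}

\begin{proof}
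Let $\pi=2$. The elements $g_1=x_{-1}(\frac12)$ and $g_2=x_2(\frac12)$ of $G$
commute. Put $g_0=g_1g_2$ and $z=g_0(o_2^+,o_1^-)$.

We claim that $z\notin E\Sigma$. Otherwise $z$ lies in an $E$-translate of
$\Sigma$. In this translate, $z$ has two neighbors of type $(1,1)$ with second
coordinate $g_0o_1^-$. Their first coordinates correspond to two distinct lines
in the plane $g_0(\QQ v_2+\QQ f_2v_2)$. One of these lines is not annihilated
by $g_0v_2^*$, so it is spanned by $x=g_0(v_2+bf_2v_2)$ for some $b\in\QQ$. By
Equation~\eqref{eq:level}, the ideal $\fd$ of this neighbor is $\ZZ$. We have
$\langle g_0v_2^*,x\rangle=1$, and the primitive vector on the line of
$g_0v_2^*=g_2v_2^*$ is $2g_0v_2^*$. Hence $x\in2V_{2,\ZZ}$. But
\[ x=\Bigl(1+\frac b2\Bigr)v_2+bf_2v_2+\frac b2f_1f_2v_2+
\frac b4\cdot\frac{f_1^2}{2}f_2v_2, \]
and $\frac12f_1^2f_2v_2=\pm\ts_1f_2v_2$ is primitive. So $\frac b4$ and
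$1+\frac b2$ are both even integers, which is absurd.

Let $Y=X\setminus Ez$, and consider the block of four squares
\[ (\ep^+\cup g_1\ep^+)\times(\ep^-\cup g_2\ep^-) \]
with center $p=(o_1^+,o_2^-)$. Its vertices of type $(2,1)$ other than $z$ lie
in $E\Sigma$, by Equation~\eqref{eq:iwasawa} and its analogue for $g_1$. Thus
the block without its corner $z$ is a simply connected subset of $Y$. Lift it
through $\tf(p)$. The square $\sigma=g_0(\ep^+\times\ep^-)$ of the block has
the corners $z$, $p$, $z_1=(o_1^+,g_2o_1^-)$ and $z_2=(g_1o_2^+,o_2^-)$.

As in the proof of Proposition~\ref{pr:free}(3), each of the groups $y(\ZZ)$
and $x_{-1}(\ZZ)$ fixes a side of the lift of $\ep^+\times g_2\ep^-$ which ends
at the lift of $z_1$. So this lift of $z_1$ is fixed by
\[ q_1=\bigl(x_{-1}(1)\,y(-1)\bigr)^2\in\G(\ZZ). \]
We have $(x_-(1)x_+(-4))^2=x_-(\frac12)x_+(8)x_-(-\frac12)$. By
Proposition~\ref{pr:free}(1), the image of $q_1$ in $G$ is therefore
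$g_0x_1(8)g_0^{-1}$. Hence $q_1$ fixes the lift of the side $z_1z$ of $\sigma$,
and its non-trivial powers move $\sigma$.

The situation is symmetric under the automorphism which interchanges $x_1(a)$
with $x_{-2}(a)$, $x_2(a)$ with $x_{-1}(a)$, and the two trees. We obtain
$q_2\in\G(\ZZ)$ with image $g_0x_{-2}(8)g_0^{-1}$ which fixes the lift of the
side $z_2z$. By Lemma~\ref{le:pingpong}, $q_1$ and $q_2$ generate a free group
of rank two. Their images in $G$ commute.
\end{proof}

\section{Integral groups of rank two and polygons}\label{se:Z}

In this section $I=\{1,2\}$, $m_1m_2\ge4$, $G=\G(\QQ)$ and
$E=\varphi_\ZZ(\G(\ZZ))$.

\begin{theor}\label{th:Z}
\begin{enumerate}
\item If $m_1=1$, or $m_2=1$, or $m_1=m_2=2$, then $\varphi_\ZZ$ is not
injective.
\item If $m_1,m_2\ge2$ and $m_1+m_2\ge6$, then $\varphi_\ZZ$ is injective.
\end{enumerate}
\end{theor}

We prepare the proof with four lemmas. The first one extends the fact that an
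$\eta$-sequence has an entry $1$.

\begin{defin}
Let $\Lambda_+,\Lambda_-\subset\RR^2$ be lattices with $\det(x,y)\in\ZZ$ for
all $x\in\Lambda_+$ and $y\in\Lambda_-$. Their \emph{discriminant} $D$ is the
product of their covolumes. It is the absolute value of the determinant of this
integral pairing.

A \emph{polygon} is a periodic sequence $(b_k)_{k\in\ZZ}$ such that $b_k$ is a
primitive vector of $\Lambda_+$ for even $k$ and of $\Lambda_-$ for odd $k$,
and such that $b_{k-1},b_{k+1}$ are linearly independent for all $k$. The
\emph{weight} of its side $b_kb_{k+1}$ is $\theta_k=|\det(b_k,b_{k+1})|$.
\end{defin}

\begin{lemma}\label{le:ear}
Let $\theta$ be the largest weight of a polygon.
\begin{enumerate}
\item $D<4\theta^2$.
\item If $\theta\ge2$ and $D\ge(2\theta-1)^2$, then $\theta$ divides $D$.
\item Assume that $D>4$, and that there is $a\in\Lambda_+$ such that the end of
even index of each side of weight at least $2$ is $\pm a$. Then $D\le2\theta$.
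\end{enumerate}
\end{lemma}

\begin{proof}
Rescale the lattices by reciprocal factors so that both have covolume
$d=\sqrt D$. This does not change the weights. Now
$|\det(b_{k-1},b_{k+1})|=j_kd$ with an integer $j_k\ge1$, and the Pl\"ucker
relation reads
\begin{equation}\label{eq:Plu}
j_kd\,b_k=\pm\theta_kb_{k-1}\pm\theta_{k-1}b_{k+1}.
\end{equation}
Choose $k$ such that $b_k$ has maximal Euclidean length. If one of
$\theta_{k-1},\theta_k$ is zero, then Equation~\eqref{eq:Plu} gives
$d\le\theta$. Otherwise it gives $j_kd<\theta_{k-1}+\theta_k$, since $b_{k-1}$
and $b_{k+1}$ are not parallel. This proves (1).

In (2) we have $d\ge2\theta-1>\theta$, so $\theta_{k-1}=\theta_k=\theta$ and
$j_k=1$. Then $b_{k-1},b_{k+1}$ is a basis of one of the lattices, and $b_k$
pairs into $\theta\ZZ$ with all of this lattice. As $b_k$ is part of a basis of
the other lattice, $\theta$ divides $D$.

In (3) we have $\theta\ge2$ by (1), so $\pm a$ occurs at an even index. Let $0$
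and $s+1$ be two consecutive even indices at which it occurs. Then $s\ge3$. Put
$\phi_k=|\det(a,b_k)|$ and $M=\max\{\phi_1,\dots,\phi_s\}$. For $2\le k\le s-1$
the weights $\theta_{k-1},\theta_k$ are at most $1$, and
Equation~\eqref{eq:Plu} gives $d\phi_k\le2M$. Since $d>2$, the maximum is
$\phi_1=\theta_0$ or $\phi_s=\theta_s$. Hence $M\le\theta$. Finally
$\phi_2\ge d$, so $D\le d\phi_2\le2\theta$.
\end{proof}

The polygons will arise as closed paths in the links of a square complex. The
Coxeter complex of $W$ is a line, and the real roots are its half-lines. The
set
\[ \Psi=\{(s_1s_2)^k\al_1,\ -(s_1s_2)^k\al_2\mid k\in\ZZ\} \]
consists of the half-lines which contain one fixed end, and
$\Phi=\Psi\sqcup-\Psi$. It is totally ordered by inclusion, and its finite
subsets are prenilpotent. Each prenilpotent pair lies in $\Psi$ or in $-\Psi$.
The roots in its relation (R0) lie between its two members.

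\begin{defin}
For $R\in\{\ZZ,\QQ\}$ consider the following subgroups of $\G(R)$, where
$\tau=\ts_1^{-1}\ts_2$:
\begin{align*}
C_1&=\langle T(R),x_1(R)\rangle,& C_2&=\langle T(R),x_{-2}(R)\rangle,\\
L_i&=\langle T(R),x_i(R),x_{-i}(R)\rangle,& M&=\langle C_1,C_2,\tau\rangle.
\end{align*}
The complex $\cZ(R)$ has as vertices the \emph{frames} $gL_1$, $gL_2$ and the
\emph{poles} $gM$, where $g\in\G(R)$. Each coset $gC_i$ is an edge from $gL_i$
to $gM$. Each coset $gT(R)$ is a square, with corners $gL_1$, $gM$, $gL_2$,
$g\ts_2M=g\ts_1M$ and sides $gC_1$, $gC_2$, $g\ts_2C_2$, $g\ts_1C_1$.
\end{defin}

This complex is connected, since $L_1$ and $L_2$ generate $\G(R)$. The squares
of $\cZ(\QQ)$ at a frame $gL_i$ are the cosets $g\iota_i(l)T$ with
$l\in\SL_2(\QQ)$. So the link of $gL_i$ has the lines in $\QQ^2$ as vertices.
It has one edge for each ordered pair of distinct lines, namely the lines
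spanned by the first and the second column of $l$.

\begin{lemma}\label{le:sc}
The complex $\cZ(\QQ)$ is simply connected.
\end{lemma}

\begin{proof}
Carry out the same construction with $W$, $\langle s_i\rangle$,
$\langle s_1s_2\rangle$ in place of $\G(R)$, $L_i$, $M$, and with trivial
groups in place of $C_i$ and $T(R)$. The result $\Sigma'$ is the suspension of
a line, and there is an obvious map $f:\Sigma'\to\cZ(\QQ)$.

Let $\Sigma'_{\al_1}$ and $\Sigma'_{-\al_2}$ be the edges which map to $C_1$
and $C_2$, and define the other $\Sigma'_\al$ by equivariance. This is possible
because $W$ acts freely on $\Phi$, with orbits represented by $\al_1$ and
$-\al_2$. All $\Sigma'_\al$ with $\al\in\Psi$ contain one pole, and the
remaining ones contain the other pole. So Lemma~\ref{le:lift} applies, and $G$
acts on the universal covering of $\cZ(\QQ)$.

Let $\tilde\sigma$ be the lift of the square $T$ given by $\tf$. It is fixed by
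$T$. The groups $L_i$, $M$ and $C_i$ fix the corresponding corners and sides of
$\tilde\sigma$, because their generators do. Moreover $\ts_i$ carries the side
above $C_i$ to the side above $\ts_iC_i$. Therefore $gT\mapsto g\tilde\sigma$
defines a section of the universal covering.
\end{proof}

For $g\in G$ let $\Delta_i(g)$ be the positive generator of the ideal
$\fd_i(g,g)$ of $\ZZ$. It is invariant under $E$ from the left. If
$\{i,j\}=\{1,2\}$, then $\Delta_j(g)$ depends only on $gL_i$, and we call it
the \emph{height} of this frame. The \emph{weight} of a square $gT$ at its
frame $gL_i$ is $\Delta_i(g)$, that is, the height of its other frame.

\begin{lemma}\label{le:lattices}
Let $gL_i$ be a frame of height $n$. There are lattices
$\Lambda_\pm\subset\QQ^2$ of discriminant $n^{m_i}$ such that
\[ \Delta_i(g\iota_i(l))=|\det(x,y)|\qquad\text{for all }l\in\SL_2(\QQ), \]
where $x\in\Lambda_+$ and $y\in\Lambda_-$ are primitive vectors on the lines
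spanned by the first and the second column of $l$. For $g=1$ both lattices are
$\ZZ^2$.
\end{lemma}

\begin{proof}
The plane $\Pi$ with basis $v_i,f_iv_i$ is the natural module $\QQ^2$ of
$\iota_i(\SL_2(\QQ))$. Identify the sum $\Pi^*$ of the two dual weight spaces
with $\QQ^2$ in such a way that $\langle y,x\rangle=\det(x,y)$. Then
$\iota_i(l)v_i$ and $\iota_i(l)v_i^*$ are the two columns of $l$. Put
\[ \Lambda_+=\{x\in\Pi\mid gx\in V_{i,\ZZ}\},\qquad
\Lambda_-=\{y\in\Pi^*\mid gy\in V^*_{i,\ZZ}\}. \]
Only the value of the discriminant remains to be checked.

Since $\SL_2(\ZZ)$ is transitive on the lines of $\QQ^2$, the sets $EB^\pm$ are
stable under right multiplication by $P^\pm_{\{1\}}$ and $P^\pm_{\{2\}}$. So
they equal $G$. Write $g=e_\pm t_\pm u_\pm$ with $e_\pm\in E$, $t_\pm\in T$ and
$u_\pm\in U^\pm$. Let $j\ne i$. The primitive multiples of $gv_j$ and $gv_j^*$
are $\omega_j(t_+)^{-1}gv_j$ and $\omega_j(t_-)gv_j^*$. Hence
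$n=|\omega_j(t_-)/\omega_j(t_+)|$.

The elements $u_+$ and $u_-$ act unipotently on $\Pi$ and $\Pi^*$,
respectively. The determinant of $T$ on $\Pi$ is the character
$2\omega_i-\al_i=m_i\omega_j$. So $\Lambda_+$ and $\Lambda_-$ have the
covolumes $|\omega_j(t_+)|^{-m_i}$ and $|\omega_j(t_-)|^{m_i}$.
\end{proof}

Let $\cZ_1\subset\cZ(\QQ)$ be the subcomplex of all cells which contain no frame
of height at least $2$.

\begin{lemma}\label{le:disc}
If $m_1,m_2\ge2$ and $m_1+m_2\ge6$, then each component of $\cZ_1$ is simply
connected.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:sc}, an edge loop in $\cZ_1$ bounds a van Kampen diagram $\cD$
in $\cZ(\QQ)$. Choose $\cD$ with as few squares as possible. Call a vertex of
$\cD$ \emph{high} if it maps to a frame of height at least $2$. We show that
there are no high vertices.

A high vertex is an interior vertex of $\cD$. The squares around it form a
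closed path in the link of its frame. This path does not backtrack, since
otherwise two squares could be cancelled. With the lattices of
Lemma~\ref{le:lattices}, each square of the path gives a pair of primitive
vectors $x\in\Lambda_+$, $y\in\Lambda_-$. Two consecutive squares have a line
in common. If both use the same lattice on this line, we join the two pairs at
their common vector, which is determined up to sign. If not, we insert a side
of weight $0$ between the two vectors on this line. The result is a polygon
whose non-zero weights are the weights of the squares.

Assume that there is a high vertex, and let $n_i$ be the largest value of
$\Delta_i$ on the squares of $\cD$. If $n_2\ge2$, we apply
Lemma~\ref{le:ear}(1) at a frame $gL_1$ of height $n_2$. This gives
$4\le n_2^{m_1}<4n_1^2$, and in particular $n_1\ge2$. The same holds with the
indices interchanged. Hence $n_1,n_2\ge2$ and
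\begin{equation}\label{eq:n}
n_2^{m_1}<4n_1^2,\qquad n_1^{m_2}<4n_2^2.
\end{equation}

Suppose first that one of $m_1,m_2$ equals $2$, say $m_1=2$ and $m_2\ge4$. Then
$n_2\le2n_1-1$ and $n_1^2<2n_2$. This leaves $(n_1,n_2)=(2,3)$ and $(3,5)$. In
both cases the polygon at a frame $gL_1$ of height $n_2$ has $D=(2n_1-1)^2$,
and so $\theta=n_1$ by Lemma~\ref{le:ear}(1). But $n_1$ does not divide $D$,
which contradicts Lemma~\ref{le:ear}(2).

Now suppose that $m_1,m_2\ge3$. For $n=\max\{n_1,n_2\}$,
Equation~\eqref{eq:n} gives $n^3<4n^2$, so $n\le3$. Map each frame $gL_i$ to the
vertex $go_i^+$ of the tree $X_+$, and each square $gT$ to the edge $g\ep^+$.
This edge joins the images of the two frames of the square. Choose a high
vertex of $\cD$ whose image $go_i^+$ has maximal distance from $o_1^+$.

If a square at this vertex has weight at least $2$, then its other frame is
also high. Hence the square is mapped to the unique edge at $go_i^+$ which
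points towards $o_1^+$. The edge $g\iota_i(l)\ep^+$ determines the line spanned
by the first column of $l$. So all these squares have the same vector $\pm a$
in $\Lambda_+$. Since $D\ge8$, Lemma~\ref{le:ear}(3) yields
$8\le D\le2\theta\le6$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Z}]
(1) If $m_1=1$, apply Proposition~\ref{pr:eta}(1) with $\pi=2$ to the
$\eta$-sequence $(2,1,2,1)$ of the triangulated quadrilateral. The case $m_2=1$
is symmetric, and the case $m_1=m_2=2$ is Proposition~\ref{pr:affine}.

(2) The map $\varphi_\ZZ$ induces an equivariant cellular map
$F:\cZ(\ZZ)\to\cZ_1$. We study it on the links of the vertices $L_i$ and $M$.

In $\G(\ZZ)$, the elements $a=x_i(1)$ and $b=x_{-i}(-1)$ satisfy $aba=bab$ by
(R4) and $(aba)^4=1$ by (R3). These are defining relations of $\SL_2(\ZZ)$, so
$\langle a,b\rangle\cong\SL_2(\ZZ)$. Moreover $L_i=\langle a,b\rangle T(\ZZ)$.
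Hence the vertices of the link of $L_i$ in $\cZ(\ZZ)$ are the lines in $\QQ^2$,
and its edges are the ordered pairs of lines spanned by a basis of $\ZZ^2$. By
Lemma~\ref{le:lattices} these are exactly the squares of weight $1$. So $F$ is
an isomorphism on the links of frames.

By (R0), (R1), (R2) and (R4), each element of $M\subseteq\G(\ZZ)$ can be written
as
\[ \tau^k\,t\prod_{\beta\in\Psi}x_\beta(a_\beta), \]
where $t\in T(\ZZ)$, almost all $a_\beta\in\ZZ$ are zero, and the product
follows the order of $\Psi$. Suppose that its image lies in the subgroup $T$,
$C_1$ or $C_2$ of $G$. Then $\tau^k$ lies in the group generated by $T$ and
finitely many root groups from $\Psi$, so it fixes an edge of $X_+$. As $\tau$
translates a line in $X_+$, we get $k=0$. Now (G2) shows that the element lies
in the corresponding subgroup of $\G(\ZZ)$.

The link of the pole $M$ has the vertices $mC_1$, $mC_2$ with $m\in M$. Each
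coset $mT(R)$ gives two edges, one from $mC_1$ to $mC_2$ and one from $mC_1$ to
$m\tau C_2$. Therefore this link is connected, and by the last paragraph $F$ is
injective on it. Every edge of $\cZ(\ZZ)$ ends at a frame, so $F$ maps the
squares containing it bijectively to the squares of $\cZ_1$ containing its
image. Thus the link of a pole is mapped isomorphically onto a component of the
link of its image in $\cZ_1$.

Let $\cZ_1'$ be obtained from $\cZ_1$ by splitting each pole into several
vertices, one for each component of its link. The components of $\cZ_1'$ are
simply connected by Lemma~\ref{le:disc}, because their fundamental groups are
free factors of those of the components of $\cZ_1$. The map $F$ lifts to a map
$\cZ(\ZZ)\to\cZ_1'$ which is an isomorphism on all links. It is a covering of
one component, and hence injective.

In particular $\G(\ZZ)/T(\ZZ)\to G/T$ is injective. So $\ker\varphi_\ZZ$ is
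contained in $T(\ZZ)$, which embeds into $G$.
\end{proof}

\begin{remar}
For $(m_1,m_2)=(2,3)$, Equation~\eqref{eq:n} still gives $n_1\le15$ and
$n_2\le29$. However, Lemma~\ref{le:ear} does not exclude all remaining values.
This matrix and its transpose are the only indecomposable matrices which are
not $2$-spherical and for which Theorems~\ref{th:rank3} and~\ref{th:Z} leave
the injectivity of $\varphi_\ZZ$ open.
\end{remar}

\begin{remar}
The answer in rank two depends on the ring. For
$A=\left(\begin{smallmatrix}2&-3\\-3&2\end{smallmatrix}\right)$ the map
$\varphi_\ZZ$ is injective. By Corollary~\ref{co:val}, injectivity is lost over
$\ZZ[1/p]$ and over $\ZZ_{(p)}$ for every prime $p$.
\end{remar}

\end{document}
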